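# Item Ordering Cannot Improve the Price of Anarchy of Sequential Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Sellers with many distinct items often auction them one after another. With unit-demand bidders and first-price rounds, every pure subgame-perfect equilibrium attains at least half of the optimal welfare. The known inefficient examples depend on the order of sale, which raises the question of how much a seller gains by choosing the order well.

We show that in the worst case she gains nothing. For every $\epsilon>0$ we construct a market, with all values in $\{1,2\}$, in which *every* order admits an equilibrium with at most a $1/2+\epsilon$ fraction of the optimal welfare. The price of anarchy under the best order is therefore exactly $2$. In these equilibria no bidder ever bids above her marginal value, and every price is set by a losing bidder who is willing to pay it, both on and off the equilibrium path.

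## 1 Introduction

An auction house publishes a catalogue and then sells the lots in the listed order. The format asks little of the participants, but it makes each bid depend on expectations about later rounds. Consider bidders who each want a single item. Two things can go wrong:

- (Waiting) A bidder lets an item go to someone who barely wants it, because she expects a later item to be cheap.
- (Settling) A bidder buys an inferior item early, because she expects a fight over the item she prefers.

Paes Leme, Syrgkanis and Tardos [10] proved that these effects cost at most a factor of $2$ in welfare, in any pure subgame-perfect equilibrium. They also gave an example that loses a factor approaching $3/2$.

Both effects depend on which item comes first, and the seller controls the catalogue. Can a seller who knows the values always choose an order that makes the auction efficient, or nearly so? This question goes back to [10] and was taken up by Feldman, Lucier and Syrgkanis [5]. It has a worst-case form, which asks for a guarantee over all equilibria of the chosen order. It also has a best-case form, which asks for one good equilibrium. We settle the worst-case form.

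### 1.1 Our results

**The model.** Bidders have unit demand and complete information. The seller sees all values and announces an order. The items are then sold in that order by first-price auctions without reserve prices.

A first-price auction has implausible equilibria in which a loser props up the price with a bid she would regret winning with. Our lower bound does not use these. It holds for *conservative* equilibria, which satisfy two conditions in every subgame:

1. No bid exceeds the bidder's marginal value for the item.
2. Every loser who makes a positive bid would be just as happy to win at that bid.

**Main results.** We first study markets in which every value is $1$ or $2$ and low-value bidders are plentiful. The pairs of value $2$ form a bipartite graph. For any order and any maximum matching of this graph, we construct a conservative equilibrium that gives zero utility to all bidders left out of the matching (Lemma 2).

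We then use these equilibria as threats. For each $r\ge2$ we give a market with $r^2+r$ items and optimal welfare $2r^2+2r$, in which every order admits a conservative equilibrium with welfare at most $r^2+4r-1$ (Theorem 1). Six items suffice to make every order admit an inefficient equilibrium. As $r$ grows, the ratio tends to the upper bound of $2$.

In the bad equilibrium, almost every bidder settles for an inferior item shortly before her favorite comes up for sale. Her favorite is then the inferior item for the next bidder. A few bidders who like almost everything are content to wait, because exactly enough items will be left for them. A bidder who refuses to settle upsets this balance and gains nothing by it. The main difficulty is to start the chain, since the seller chooses which item comes first.

### 1.2 Related Work

The closest works are [10] and [5]. Paes Leme et al. [10] view each round as a single-item auction with externalities, a game studied earlier by Funk [6] and by Jehiel and Moldovanu [8]. They prove that pure subgame-perfect equilibria exist, and they establish the bounds of $2$ and $3/2$ mentioned above. We use their round-by-round viewpoint and their upper bound. To our knowledge, $3/2$ is the best published lower bound for pure equilibria, and it concerns one adversarial order.

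Feldman et al. [5] show that the loss can grow linearly with the size of the market once additive bidders are allowed. For unit-demand bidders, they conjecture that some order has *some* equilibrium reproducing the Vickrey–Clarke–Groves outcome, and they prove this for single-valued bidders. That conjecture concerns the best case, and our theorem does not decide it.

Syrgkanis and Tardos [11] obtain constant-factor guarantees under incomplete information. Gale and Stegeman [7] analyze sequential sales of identical items, where the order plays no role. The choice of order has been studied for budget-constrained bidders [2] and in procurement [4]. Devanur et al. [3] let the winner of each round choose what to buy. Sustaining a path of play by holding a deviator to her lowest equilibrium payoff is a standard idea from repeated games [1].

## 2 Preliminaries

There are finitely many bidders and $m$ items. Bidder $i$ has value $v_{ij}\ge0$ for item $j$. Her value for a set $S$ is $\max_{j\in S}v_{ij}$, and her value for the empty set is zero. Her utility is her value minus her payments. If her current items are worth $x$ to her, her *marginal value* for $j$ is $\max\{v_{ij}-x,0\}$.

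The *welfare* of an allocation is the sum of the bidders' values. The optimal welfare $\mathrm{OPT}$ is the maximum weight of a matching between bidders and items.

The items are sold in an announced order, one per round. A bid is a pair $(b,\tau)$, where $b\ge0$ is its *amount* and $\tau\in\{0,1,2,\dots\}$ is its *priority*. The lexicographically largest bid wins, with remaining ties broken by bidder index. The winner pays her amount. Priorities let a bidder top another bid by an infinitesimal, as the bids "$b+$" do in [10]. All bids are observed.

By an *equilibrium* we mean a pure subgame-perfect equilibrium. A bidder's *continuation utility* in a subgame is her gain in value minus her payments within that subgame. It is nonnegative in equilibrium, since she can always bid zero.

The strategies we construct depend only on the list of past winners, which we call the *history*. A bidder is *served* at a history if she has won an item, and *unserved* otherwise.

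**Definition 1** (Conservative equilibrium). An equilibrium whose strategies depend only on the history is *conservative* if, at every history:

1. no bidder's amount exceeds her marginal value for the current item, and
2. every losing bidder with amount $b>0$ would obtain at least her equilibrium continuation utility if she won the item at price $b$ and play then followed the equilibrium.

**Definition 2** (Best-order price of anarchy). For a market and an order, take the worst ratio of $\mathrm{OPT}$ to the welfare of an equilibrium. Minimize this ratio over orders, and take the supremum over markets. The result is the *best-order price of anarchy*.

The following bound is known. We include its short proof in Appendix A.1.

**Proposition 1** (Paes Leme et al. [10]). *Under any order, every equilibrium has welfare at least $\mathrm{OPT}/2$.*

**Example 1.** This is a version of the example in [10]. The items are sold in the order $A,C,B$, and $\epsilon>0$ is small.

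- Bidder $a$ values $A$ at $\epsilon$.
- Bidder $b$ values $A$ and $B$ at $1$.
- Bidder $c$ values $B$ and $C$ at $1$.
- Bidder $d$ values $C$ at $1-\epsilon$.

All other values are zero. Suppose $b$ lets $a$ take $A$. Bidder $c$ then expects to gain nothing by competing with $b$ for $B$, so she outbids $d$ for $C$. This leaves $B$ to $b$ for free, which justifies her decision to wait. The welfare is $2+\epsilon$, while $\mathrm{OPT}=3-\epsilon$. The argument needs $C$ to be sold between $A$ and $B$, which a seller can easily avoid.

## 3 Equilibria in Two-Valued Markets

In this section we construct the equilibria that will serve as threats.

**Definition 3** (Two-valued market). A market is *two-valued* if $v_{ij}\in\{1,2\}$ for all $i$ and $j$, and at least $m+1$ bidders value every item at $1$. We call these bidders *fillers*.

At least two fillers are unserved at the start of any round. A served bidder has marginal value at most $1$ for every item.

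### 3.1 A Single Round

Call an equilibrium of a subgame *simple* if it is conservative and, at every history of the subgame, it sells the current item to an unserved bidder at price $1$ or $2$. In a simple equilibrium, every continuation utility is $0$ or $1$. It is $0$ for fillers and for bidders who are already served.

The *sale* $(k,\ell,p)$ is the bid profile in which the winner $k$ bids $(p,2)$, the runner-up $\ell$ bids $(p,1)$, and everyone else bids $(0,0)$.

**Lemma 1** (Extension). *Consider a history of a two-valued market at which item $j$ is offered. For each possible winner $w$, fix a simple equilibrium of the resulting subgame, and let $u^w_i$ be the continuation utility of bidder $i$ in it. Suppose that distinct unserved bidders $k,\ell$ and a price $p\in\{1,2\}$ satisfy:*

- *(C1) $v_{\ell j}=p$ and $u^k_\ell=0$;*
- *(C2) $v_{kj}-p\ge u^\ell_k$;*
- *(C3) $v_{ij}-p\le u^k_i$ for every unserved $i\ne k$.*

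*Then the sale $(k,\ell,p)$, followed by the fixed equilibria, is a simple equilibrium.*

The conditions say that the runner-up is willing to pay the price, that the winner does not want to drop out, and that nobody wants to outbid her. The proof is in Appendix A.2.

### 3.2 Equilibria from Matchings

For a history $h$, let $G(h)$ be the bipartite graph on the unserved bidders and the unsold items, with an edge $(i,j)$ whenever $v_{ij}=2$. A bidder is *essential* in a graph if every maximum matching covers her.

**Lemma 2** (Matching Equilibria). *Fix a two-valued market and any order. For every history $h$ and every maximum matching $M$ of $G(h)$, the subgame at $h$ has a simple equilibrium in which:*

1. *every bidder not covered by $M$ has continuation utility $0$, and*
2. *every bidder who is essential in $G(h)$ has continuation utility $1$.*

The proof is in Appendix A.3. An item covered by $M$ goes to its partner in $M$. The price is $2$ if some other unserved bidder values the item at $2$ and expects nothing from later rounds, and it is $1$ otherwise. When the price is $2$, the second property shows that this rival can replace the winner in a maximum matching. The winner can therefore be held to zero utility if she drops out.

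## 4 A Market with No Good Order

### 4.1 The Market

Fix $r\ge2$. The market $\mathcal M_r$ has $r$ *groups*. Each group contains:

- $r$ *regular items* and one *spare item*;
- $r$ bidders called *owners*, one for each regular item of the group;
- one bidder called a *floater*.

An owner has value $2$ for her own regular item and for the spare of her group. The word "own" only indicates preference, since all items start with the seller. A floater has value $2$ for every regular item in the market and for the spare of her group. All other values are $1$.

There are $m=r^2+r$ items, and we add $m+1$ fillers. The market is two-valued, and it has exactly $m$ bidders who are not fillers. Giving each owner her regular item and each floater her spare shows that $\mathrm{OPT}=2m$.

**Theorem 1.** *For every $r\ge2$ and every order of the items, $\mathcal M_r$ has a conservative equilibrium with welfare at most $r^2+4r-1$. Consequently, the best-order price of anarchy of sequential first-price auctions with unit-demand bidders is exactly $2$.*

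The second statement follows from the first and from Proposition 1, because
$$\frac{2r^2+2r}{r^2+4r-1}\ \ge\ 2-\frac6r .$$

### 4.2 The Inefficient Equilibrium

Fix an order. Let $j_1$ be the first regular item to be sold. We call its group the *lead group* and its owner the *leader*. We use three more terms:

- An owner is *ordinary* if she is outside the lead group.
- The *open items* are $j_1$ and the regular items outside the lead group.
- A floater is *released* at a history if she belongs to the lead group, or if her spare has already been sold.

The following rules specify who is *eligible* to win the current item, and at what price.

- **(R1)** For the spare of the lead group, the leader is eligible. The price is $1$.
- **(R2)** For a regular item of the lead group other than $j_1$, its owner is eligible. The price is $1$.
- **(R3)** For an open item, the eligible bidder is the unserved ordinary owner whose own item comes earliest in the order. If all ordinary owners are served, every unserved released floater is eligible. The price is $1$.
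- **(R4)** For the spare of any other group, every unserved owner of that group is eligible. If there is none, the floater of that group is eligible. The price is $2$ if the group has at least two unserved owners, and $1$ otherwise.

A history is *conforming* if each of its winners was eligible when she won.

Rule (R1) starts the chain. The leader obtains the spare of her group at the low price, whether it is sold before or after $j_1$, so she can let $j_1$ go. Rule (R2) keeps the other owners of her group from competing for that spare. This gives up the loss in one group out of $r$. Rule (R3) then passes the loss along all the other groups.

**Lemma 3** (Conforming Histories). *At every conforming history $h$:*

1. *the item of each unserved ordinary owner is neither sold nor currently offered;*
2. *$G(h)$ has a matching that covers all unsold items; and*
3. *if an item remains, some bidder is eligible for the current item, and every eligible bidder is an unserved non-filler.*

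The proof is in Appendix A.4. Part 2 supplies the threat. Suppose an ordinary owner $k$ is due to win an open item, but drops out and lets a filler win it. Had she won, the history would be conforming, so the remaining items could all be matched without her. They can still be matched without her after she drops out. Lemma 2 then gives a continuation in which her utility is zero.

**Example 2.** Let $r=2$. Group $a$ has regular items $a_1,a_2$, spare $s_a$, owners $A_1,A_2$ and floater $F_a$. Group $b$ is named in the same way. For the order shown below, the rules give the following outcome, with every price equal to $1$.

| Item | $a_1$ | $b_1$ | $b_2$ | $a_2$ | $s_a$ | $s_b$ |
|---|---|---|---|---|---|---|
| Winner | $B_1$ | $B_2$ | $F_a$ | $A_2$ | $A_1$ | $F_b$ |
| Value | 1 | 1 | 2 | 2 | 2 | 2 |

The welfare is $10$, while $\mathrm{OPT}=12$.

Bidder $B_1$ appears to do better by skipping $a_1$ and buying $b_1$ at price $1$. If she skips $a_1$, however, six non-fillers remain for five items. Play then follows the equilibrium of Lemma 2 for the matching
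$$\{(F_a,b_1),\ (B_2,b_2),\ (A_2,a_2),\ (A_1,s_a),\ (F_b,s_b)\}.$$
In it, the price of $b_1$ rises to $2$, and $B_1$ gains nothing.

Appendix A.5 completes the proof of Theorem 1 by checking (C1)–(C3) at every conforming history.

## 5 Concluding Remarks

A seller who knows every value cannot improve the factor-$2$ guarantee of sequential first-price auctions by choosing the order of sale. This holds with only two distinct values, and with bidders who never overbid.

**Random orders and second prices.** Theorem 1 applies to every order, so it also applies when the order is drawn at random and announced before bidding starts. The same strategies form an equilibrium when each round is a second-price auction. Indeed, the two highest amounts in every sale equal $p$, so a unilateral deviator who wins still pays $p$. Orders that react to the bids are outside our model.

**Worst versus best equilibria.** We do not show that every equilibrium is inefficient. In fact, $\mathcal M_r$ also has an efficient conservative equilibrium under every order, obtained from Lemma 2 at the empty history. The theorem says that the order cannot select between the good equilibrium and the bad one.

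**Ties.** Our construction uses exact ties among values, and several of its incentive constraints hold with equality. We make no claim about tie-free values, or about refinements other than Definition 1. It would be interesting to know the best-order price of anarchy for generic values.

## References

[1] D. Abreu. On the theory of infinitely repeated games with discounting. *Econometrica*, 1988.

[2] J.-P. Benoît and V. Krishna. Multiple-object auctions with budget constrained bidders. *Review of Economic Studies*, 2001.

[3] N. Devanur, J. Morgenstern, V. Syrgkanis, and S. M. Weinberg. Simple auctions with simple strategies. *EC*, 2015.

[4] W. Elmaghraby. The importance of ordering in sequential auctions. *Management Science*, 2003.

[5] M. Feldman, B. Lucier, and V. Syrgkanis. Limits of efficiency in sequential auctions. *WINE*, 2013.

[6] P. Funk. Auctions with interdependent valuations. *International Journal of Game Theory*, 1996.

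[7] I. Gale and M. Stegeman. Sequential auctions of endogenously valued objects. *Games and Economic Behavior*, 2001.

[8] P. Jehiel and B. Moldovanu. Strategic nonparticipation. *RAND Journal of Economics*, 1996.

[9] M. Osborne and A. Rubinstein. *A Course in Game Theory*. MIT Press, 1994.

[10] R. Paes Leme, V. Syrgkanis, and É. Tardos. Sequential auctions and externalities. *SODA*, 2012.

[11] V. Syrgkanis and É. Tardos. Bayesian sequential auctions. *EC*, 2012.

# Appendix

## A Proofs

We write $(h,w)$ for the history obtained from $h$ when bidder $w$ wins the current item.

### A.1 Proof of Proposition 1

Fix an equilibrium. Let $x_i$ be the final value of bidder $i$, and let $p_j$ be the price of item $j$. Utilities are nonnegative, so $\sum_jp_j\le\sum_ix_i$.

We claim that $v_{ij}\le x_i+p_j$ for all $i$ and $j$. This is immediate if $i$ wins $j$. Otherwise, let $y$ be her value just before $j$ is sold. Her continuation utility at that point is at most $x_i-y$. By bidding $p_j$ with a higher priority, and zero afterwards, she would obtain at least $v_{ij}-y-p_j$. This proves the claim.

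Summing over an optimal matching gives
$$\mathrm{OPT}\le\sum_ix_i+\sum_jp_j\le2\sum_ix_i .\qquad\square$$

### A.2 Proof of Lemma 1

The horizon is finite, so by the one-deviation property [9] it suffices to consider deviations in the current round. A bidder who wins this round is served afterwards, so $u^i_i=0$ for every $i$.

*The winner.* Bidder $k$ obtains $v_{kj}-p$. Any other winning bid costs her at least $p$. Any losing bid makes $\ell$ the winner and gives her $u^\ell_k$, which is no better by (C2).

*The other bidders.* A bidder $i\ne k$ obtains $u^k_i$. If she changes her bid and still loses, then $k$ still wins and her utility is unchanged. If she wins, she pays at least $p$. When $i$ is unserved, this yields at most $v_{ij}-p$, which is at most $u^k_i$ by (C3). When $i$ is served, her marginal value is at most $1\le p$, so it yields at most $0=u^k_i$.

*Conservativeness.* Only $k$ and $\ell$ bid positive amounts, and both are unserved. Condition (C2) gives $v_{kj}\ge p$, and (C1) gives $v_{\ell j}=p$, so neither bids above her marginal value. If $\ell$ won at price $p$, she would obtain $v_{\ell j}-p=0=u^k_\ell$.

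Finally, the item goes to an unserved bidder at price $1$ or $2$. The equilibrium is therefore simple. $\square$

### A.3 Proof of Lemma 2

We use induction on the number of unsold items. If none remains, all continuation utilities are zero and no bidder is essential, so the claim holds.

Otherwise, let $j$ be the current item and write $G=G(h)$. We specify a sale and the continuation after one or two possible winners. After any other winner we use an arbitrary simple equilibrium, which exists by induction. Fillers are isolated vertices, so we ignore them when comparing graphs.

**Case 1: $M$ does not cover $j$.**

Choose unserved fillers $k\ne\ell$ and use the sale $(k,\ell,1)$. After $k$ wins, the graph is $G-j$, and $M$ is a maximum matching of it. Continue with the equilibrium that the induction gives for $M$.

Conditions (C1) and (C2) hold because fillers have value $1$ and continuation utility $0$.

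For (C3), only the neighbors of $j$ in $G$ matter. Each neighbor $i$ is essential in $G-j$. Otherwise, some matching of size $|M|$ in $G-j$ would miss $i$, and adding $(i,j)$ would contradict the maximality of $M$. Hence $u^k_i=1$, and (C3) holds.

Property 1 follows from the induction, since the filler who wins $j$ gains nothing. Every maximum matching of $G-j$ is maximum in $G$. A bidder who is essential in $G$ is therefore essential in $G-j$, and property 2 follows as well.

**Case 2: $M$ matches $j$ to a bidder $k$.**

Let $G'=G-j-k$. Adding $(k,j)$ to any matching of $G'$ gives a matching of $G$. Hence $M'=M\setminus\{(k,j)\}$ is maximum in $G'$, and every essential bidder of $G$ other than $k$ is essential in $G'$.

Bidder $k$ will win $j$, and play will continue with the equilibrium that the induction gives for $M'$. This gives property 1, and it gives property 2 for every bidder except possibly $k$. We now choose the price.

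*Case 2a: every neighbor $i\ne k$ of $j$ in $G$ has $u^k_i=1$.*

Choose an unserved filler $\ell$ and use the sale $(k,\ell,1)$. Condition (C1) holds because $\ell$ is a filler. Condition (C2) holds because $v_{kj}-1=1\ge u^\ell_k$. Condition (C3) is the case assumption for neighbors of $j$, and it is trivial for other bidders. Bidder $k$ obtains utility $1$, so property 2 holds.

*Case 2b: some neighbor $\ell\ne k$ of $j$ in $G$ has $u^k_\ell=0$.*

By property 2 for the continuation, $\ell$ is not essential in $G'$. Choose a maximum matching $M''$ of $G'$ that misses $\ell$. It has size $|M|-1$ and also misses $k$.

Then $M''\cup\{(\ell,j)\}$ is a maximum matching of $G$ that misses $k$. So $k$ is not essential in $G$, and property 2 requires nothing of her. It also follows that $M''$ is maximum in $G-j-\ell$, which is the graph after $\ell$ wins. In that subgame, use the equilibrium that the induction gives for $M''$. Since $M''$ misses $k$, we have $u^\ell_k=0$.

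Use the sale $(k,\ell,2)$. Condition (C1) holds by the choice of $\ell$. Condition (C2) reads $0\ge0$. Condition (C3) holds because no value exceeds $2$.

In each case, Lemma 1 gives the required simple equilibrium. $\square$

### A.4 Proof of Lemma 3

*Part 1.* List the open items in order of sale as $j_1,j_2,\dots$. The ordinary owners are exactly the owners of $j_2,j_3,\dots$. We show by induction on $t$ that, along a conforming history, the owner of $j_{t+1}$ is served once $j_t$ has been sold.

When $j_t$ is offered, the owners of $j_2,\dots,j_t$ are served by the induction hypothesis. (For $t=1$ this is vacuous.) If the owner of $j_{t+1}$ is still unserved, then she is the unserved ordinary owner whose item comes earliest. By (R3), she wins $j_t$. This proves part 1.

*Parts 2 and 3.* We use induction on the length of $h$. Initially there are $m$ non-fillers and $m$ items. By part 3 for shorter histories, each round so far has served one new non-filler. Hence, at $h$,
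$$\#\{\text{unserved non-fillers}\}=\#\{\text{unsold items}\}.\tag{1}$$

We build a matching of $G(h)$ in four steps.

1. Each owner in the lead group is eligible for exactly one item, under (R1) or (R2), and nobody else is eligible for that item. She is therefore unserved exactly when that item is unsold. Match all such pairs.
2. A floater who is not released has not yet been eligible for any sold item. She is therefore unserved. Match her to her spare, which is unsold.
3. Match each unserved ordinary owner to her own item, which is unsold by part 1.
4. The remaining unserved non-fillers are released floaters, and the remaining unsold items are open. By (1), they are equal in number. Match them arbitrarily.

Every matched pair has value $2$, and every unsold item is covered. This proves part 2.

For part 3, consider the rule that governs the current item.

- Under (R1) or (R2), the eligible bidder is unserved by step 1.
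- Under (R4), either the group has an unserved owner, or its floater is eligible. That floater is not yet released, so she is unserved by step 2.
- Under (R3), either some ordinary owner is unserved, or step 3 matches nobody. In the second case, step 4 matches the current item to an unserved released floater.

In all cases an eligible bidder exists, and every eligible bidder is an unserved non-filler. $\square$

### A.5 Proof of Theorem 1

*Step 1. The strategies.*

At a conforming history $h$ with current item $j$, let $k$ be the eligible bidder of lowest index. Let $p$ be the price given by (R1)–(R4). Choose the runner-up $\ell$ as follows.

- If $p=1$, let $\ell$ be an unserved filler.
- If $p=2$, then $j$ is a spare governed by (R4). Let $\ell$ be another unserved owner of its group. She is also eligible.

The bidders play the sale $(k,\ell,p)$.

It remains to specify play at the histories $(h,w)$ where $h$ is conforming and $w$ is not eligible.

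- Suppose $j$ is open, $k$ is an ordinary owner, and $w=\ell$. By Lemma 3, $G(h,k)$ has a matching $M$ that covers all its unsold items. Since $\ell$ is a filler, $M$ is also a matching of $G(h,\ell)$. It is maximum there, because it covers all unsold items, and it misses $k$. Use the equilibrium of Lemma 2 for $M$, which gives $u^\ell_k=0$.
- In every other case, use any simple equilibrium given by Lemma 2.

*Step 2. Utilities.*

Starting from a conforming history, these strategies produce only conforming histories. By Lemma 3 and (1), each unserved non-filler wins exactly one remaining item, and nobody else wins anything. The continuation utilities are therefore as follows.

- **(U1)** Fillers and served bidders obtain $0$.
- **(U2)** Unserved floaters and unserved owners of the lead group obtain $1$.
- **(U3)** An unserved ordinary owner obtains $1$ if she goes on to win her group's spare at price $1$, and $0$ otherwise. In particular, she obtains $0$ if that spare has already been sold.

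*Step 3. Incentives.*

We show by backward induction that the strategies form a simple equilibrium at every conforming history. At such a history $h$, every continuation is a simple equilibrium, either by the induction or by Step 1. It suffices to check the conditions of Lemma 1.

**(C1).** If $p=1$, then $\ell$ is a filler, so $v_{\ell j}=1$ and $u^k_\ell=0$ by (U1). If $p=2$, then $j$ is the spare of $\ell$'s group, so $v_{\ell j}=2$. That spare has been sold at $(h,k)$, so $u^k_\ell=0$ by (U3).

**(C2).** If $v_{kj}-p=1$, the condition holds because no continuation utility in a simple equilibrium exceeds $1$. Under the rules, the only other possibility is $v_{kj}-p=0$, which occurs in two cases.

- Bidder $k$ is an ordinary owner winning an open item. By Lemma 3 it is not her own item, so she values it at $1$. Step 1 gives $u^\ell_k=0$.
- Bidder $k$ is an ordinary owner winning her group's spare at price $2$. Then $(h,\ell)$ is conforming, and that spare has been sold there. Hence $u^\ell_k=0$ by (U3).

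**(C3).** Let $i\ne k$ be unserved. The condition can fail only if $v_{ij}=2$, $p=1$ and $u^k_i=0$. Then $i$ is not a filler, and by (U2) she must be an ordinary owner. So $j$ is her own item or her group's spare.

The first possibility is excluded by part 1 of Lemma 3. In the second, (R4) makes $k$ an unserved owner of the same group. The group then has two unserved owners, $i$ and $k$, so $p=2$. This is a contradiction.

Applying the conclusion at the empty history gives a conservative equilibrium of the whole auction.

*Step 4. Welfare.*

On the equilibrium path, the $m$ non-fillers win one item each. There are $r(r-1)$ ordinary owners, and at most $r-1$ of them win a spare. Each of the others wins an open item that is not her own, and so has value $1$.

At least $(r-1)^2$ winners therefore have value $1$, and no winner has value above $2$. The welfare is at most
$$2m-(r-1)^2=r^2+4r-1 .\qquad\square$$
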